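# Simplicity, knot types and enumeration of conformal strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musso and Nicolodi classified conformal strings by the rational points of a planar domain. They left open whether strings are simple curves, and how many there are of each symmetry order. We show that there are asymptotically $\frac{\pi-2}{48\zeta(3)}N^3$ strings of order at most $N$, and that all but $(\log N)^{O(1)}$ of them are simple. André's period conjecture implies that there are no exceptions. We also determine which simple strings are torus knots; almost none are.

## 1. Known results and new results

A *conformal string* is a closed critical curve, with non-constant conformal curvatures, of the conformal arclength functional in $\mathbb R^3\subset S^3$. The Euler–Lagrange equations were integrated by Musso [M94], and in higher dimensions by Magliaro, Mari and Rigoli [MMR]. The best known result on closed solutions is the following classification.

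For $a>b>0$ with $ab>1$, define $\mu>\nu>0$ by $(u-a)(u-b)-1=(u-\mu^2)(u-\nu^2)$. Let $k(t)=\sqrt a\,\mathrm{dn}(\sqrt a\,t,1-b/a)$, with minimal period $\omega$. Put
$$\phi(t)=\frac1{2\pi}\int_0^t\Big(\frac{\mu}{\mu^2-k^2},\frac{\nu}{k^2-\nu^2}\Big)dt,\qquad q=(q_1,q_2)=\phi(\omega),$$
$$\Gamma_q=(\rho_1e^{2\pi i\phi_1},\rho_2e^{2\pi i\phi_2}),\qquad \rho_1^2=1-\rho_2^2=\frac{\nu^2(\mu^2-k^2)}{(\mu^2-\nu^2)k^2}.$$

**Theorem (Musso–Nicolodi [MN, Theorems A, B, C, 3.1]).** *The map $(a,b)\mapsto q$ is a real-analytic diffeomorphism onto*
$$\Omega=\{q:\ q_1>\tfrac12,\ q_2>0,\ q_1^2+q_2^2<\tfrac12\}.$$
*The curves $\Gamma_q$, $q\in\Omega\cap\mathbb Q^2$, represent each Möbius class of strings exactly once. Write $q=(\ell_1/n,\ell_2/n)$ with $\gcd(n,\ell_1,\ell_2)=1$. Then $n$ is the order of the monodromy $R=\mathrm{diag}(e^{2\pi iq_1},e^{2\pi iq_2})$, and $\ell_1,\ell_2$ are the linking numbers with its axes.*

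The stereographic projection $(z_1,z_2)\mapsto\sqrt2(\bar z_2,\operatorname{Im}z_1)/(1+\operatorname{Re}z_1)$ gives the formulas of [MN]. We call $n$ the *order* of the string, and write $\varrho(n)$ for the number of strings of order $n$.

Numerical experiments in [MN] suggest that strings are simple and that $\varrho$ grows quadratically. Both questions are left open there. Later work [DMN, M26] treats Lorentzian analogues of the classification. To my knowledge, it has not advanced these two questions.

Our results refine the classification by means of a lattice and an arc:
$$\Lambda_q=\mathbb Z^2+\mathbb Zq,\qquad \mathcal A_q=\{2\phi(t):0<t<\omega/2\}.$$
The arc is defined for every $q\in\Omega$ and joins $0$ to $q$. Since $k$ decreases on $(0,\omega/2)$, so does $\phi_1'/\phi_2'$. Hence $\mathcal A_q=\{(g(y),y):0<y<q_2\}$ with $g$ increasing and strictly concave. The arcs $\mathcal A_q$ and $q-\mathcal A_q$ bound the open convex lens
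$$L_q=\{(x,y):0<y<q_2,\ \ q_1-g(q_2-y)<x<g(y)\}.$$

**Theorem 1 (simplicity).**

(a) *$\Gamma_q$ is simple if and only if $\mathcal A_q\cap\Lambda_q=\emptyset$.*

(b) *There are absolute constants $C,\kappa$ such that, for all $N\ge3$, at most $C(\log N)^\kappa$ strings of order at most $N$ fail to be simple.*

(c) *If André's generalized period conjecture holds for 1-motives, then every string is simple.*

In particular, for all but $C(\log N)^\kappa$ integers $n\le N$, every string of order $n$ is simple. I do not prove unconditionally that there are no exceptions. Part (c) is the only conditional statement in the paper.

**Theorem 2 (enumeration).** *With Euler's function $\varphi$, and $\varphi(n/2)=0$ for odd $n$,*
$$\varrho(n)=\frac{\pi-2}{16}\,n^2\prod_{p\mid n}(1-p^{-2})-\frac{\sqrt2-1}{4}\varphi(n)-\frac12\varphi(n/2)+O_\varepsilon(n^{2/3+\varepsilon}).$$
*Thus $\varrho(n)/n^2$ has lower limit $\frac{3(\pi-2)}{8\pi^2}$ and upper limit $\frac{\pi-2}{16}$, and $\sum_{n\le N}\varrho(n)=\frac{\pi-2}{48\zeta(3)}N^3+O(N^2)$.*

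Let $T(p,r)$ denote the torus knot $s\mapsto(e^{2\pi irs},e^{2\pi ips})/\sqrt2$. We count the unknot as a torus knot.

**Theorem 3 (knot types).** *Let $\Gamma_q$ be simple and put $m=\#(\Lambda_q\cap L_q)$. Then $0\le m\le\ell_2-1$, and $\Gamma_q$ is a closed $\ell_2$-braid with exponent sum $\ell_1(\ell_2-1)-nm$. Moreover:*

(a) *$\Gamma_q$ is unknotted if and only if $\ell_2=1$.*

(b) *If $m=0$, it is $T(\ell_2,\ell_1)$. If $m=\ell_2-1$, it is $T(\ell_2,\ell_1-n)$. Otherwise it is not a torus knot.*

(c) *Only $o(n^2)$ strings of order $n$ are torus knots.*

So almost every string is an embedded knot that is not a torus knot. By contrast, all closed nonplanar elasticae are torus knots [LS].

The proof of Theorem 1(b) combines point counting with functional transcendence, in the spirit of Pila–Zannier [PZ]. The main work is the monodromy estimate of Section 4.

## 2. Double points

Use $y=\phi_2(t)$ as parameter. Then $\Gamma_q$ is the curve
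$$y\in\mathbb R/\ell_2\mathbb Z\longmapsto\big(z(y),\sqrt{1-|z(y)|^2}\,e^{2\pi iy}\big),$$
where
$$z(y+q_2)=e^{2\pi iq_1}z(y),\quad z(-y)=\overline{z(y)},\quad z(y/2)=\rho(y)e^{\pi if(y)}\ \ (0\le y\le q_2).\tag{1}$$
Here $f=g$, and $\rho$ is positive and strictly increasing.

More generally, let $\rho:[0,q_2]\to[0,1)$ be continuous and strictly increasing. Let $f$ be continuous with $f(q_2)=q_1$, and suppose that $f(0)\in\mathbb Z$ or $\rho(0)=0$. Then (1) defines a closed curve $\Gamma(\rho,f)$.

**Lemma 4.** *Suppose $\rho(0)>0$ or $\gcd(n,\ell_2)=1$. Then $\Gamma(\rho,f)$ is simple if and only if $(f(y),y)\notin\Lambda_q$ for $0<y<q_2$.*

*Proof.* Parameters $y,y'$ with the same image have the same $|z|$, so $y'=jq_2\pm y$ for some $j\in\mathbb Z$.

Let $y'=y+jq_2$. Coincidence means $jq\in\mathbb Z^2$ if $z(y)\ne0$, and $jq_2\in\mathbb Z$ if $z(y)=0$. Under the hypothesis either condition forces $n\mid j$, so $y'\equiv y\pmod{\ell_2}$.

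In the remaining case, $y'=jq_2-y$ and $2y\notin q_2\mathbb Z$. After applying a power of $R$ and possibly exchanging the parameters, we have $0<y<q_2/2$. By (1), coincidence now means $(f(2y),2y)-jq\in\mathbb Z^2$. ∎

This proves Theorem 1(a).

## 3. A Pfaffian hypersurface

A non-simple string of order $n$ gives a rational point of height at most $n$ on
$$X=\{(q,x):q\in\Omega,\ x=(x_1,x_2)\in\mathcal A_q\}\subset(0,1)^4.$$

Put $\lambda=b/a$, $v=v_2=\nu^2/a$, $v_1=\mu^2/a=1+\lambda-v$ and $\tau=k^2/a$. Since $(1-v)(\lambda-v)=a^{-2}$, the triple $(\lambda,v,\tau)$ ranges bijectively over
$$\mathcal D=\{0<v<\lambda<\tau<1\}.$$
Set $\Delta(u)=u(u-\lambda)(u-1)$, $w=\sqrt{-\Delta}$, and
$$F=\int_\tau^1\frac{du}{w},\qquad H=\int_\tau^1\frac{(u-\lambda)\,du}{w},\qquad \Pi(v)=\int_\tau^1\frac{\sqrt{\Delta(v)}}{v-u}\,\frac{du}{w}.$$
A subscript $0$ denotes the complete integral, over $[\lambda,1]$. The substitution $k^2=au$ gives $X=\Psi(\mathcal D)$, where
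$$\Psi=(q_1,q_2,x_1,x_2)=\frac1{2\pi}\big(\Pi_0(v_1),-\Pi_0(v_2),\Pi(v_1),-\Pi(v_2)\big).$$
The map $\Psi$ is a real-analytic embedding, by the Musso–Nicolodi theorem and because $\partial_\tau x_2\neq0$.

Recall that a *Pfaffian chain* is a sequence of analytic functions in which the partial derivatives of each member are polynomials in the variables, that member and its predecessors. A *Pfaffian function* is a polynomial in the variables and such a chain.

**Lemma 5.** *In the coordinates $\big(\lambda,\frac v\lambda,\frac{\tau-\lambda}{1-\lambda}\big)\in(0,1)^3$, the components of $\Psi$ are Pfaffian.*

*Proof.* Since $\Delta$ is a monic cubic,
$$\frac{\Delta'(v)}{2(v-u)w}-\frac{\Delta(v)}{(v-u)^2w}=\frac{v-u}{2w}+\partial_u\frac{w}{v-u}.$$
Integrating this identity, for general $v$ and for $v=\lambda$, gives
$$\sqrt{\Delta(v)}\,\partial_v\Pi=\frac{(v-\lambda)F-H}{2}-\frac{w(\tau)}{v-\tau},\qquad \lambda(1-\lambda)\partial_\lambda F=\frac{w(\tau)}{\tau-\lambda}-\frac H2.\tag{2}$$
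Differentiation under the integral sign gives
$$\partial_\lambda H=-\frac F2,\qquad \partial_\lambda\Pi=\frac{\sqrt{\Delta(v)}}{v-\lambda}\,\partial_\lambda F.$$
The $\tau$-derivatives are algebraic. The complete integrals are half contour integrals, so they satisfy the same equations without the terms containing $w(\tau)$.

For $r=H_0/F_0$ and $U=H-rF$ we obtain
$$r'=\frac{r^2}{2\lambda(1-\lambda)}-\frac12,\quad \partial_\lambda U=\frac{r}{\lambda(1-\lambda)}\Big(\frac U2-\frac{w(\tau)}{\tau-\lambda}\Big),\quad \partial_\tau U=\frac{r+\lambda-\tau}{w(\tau)}.$$
All the algebraic coefficients are polynomials in the coordinates and in finitely many functions $h^{-1/2}$, with $h$ a polynomial positive on the cube. These functions form a Pfaffian chain. Extend it by $r,F_0,U,F$ and the four components of $\Psi$, in that order. ∎

**Lemma 6.** *Let $(\lambda,v)$ vary in a germ of a complex algebraic curve at a point with $0<v<\lambda<1$, and suppose $\lambda$ is non-constant. Then no nontrivial $\mathbb C$-linear combination of $q_1,q_2$ is constant.*

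*Proof.* Put $D^2=(a-k^2)(k^2-b)=(\mu^2-k^2)(k^2-\nu^2)-1$, and integrate around $[\sqrt b,\sqrt a]$. Then
$$\omega=\oint\frac{dk}D=\frac{F_0}{\sqrt a},\qquad 2\pi q_1=\oint\frac{\mu\,dk}{(\mu^2-k^2)D}.$$
Exchanging $\mu$ and $\nu$ turns $q_1$ into $-q_2$. Direct differentiation gives
$$\partial_\nu\frac{\mu}{(\mu^2-k^2)D}=\frac{\mu\nu}{D^3},\qquad \partial_\mu\frac{\mu}{(\mu^2-k^2)D}+\partial_k\frac{k}{(\mu^2-k^2)D}=\frac{\nu^2-2k^2}{D^3}.$$
With $I=\oint D^{-3}dk$ and $J=\oint k^2D^{-3}dk$, it follows that
$$2\pi\,dq_1=I\nu\,d(\mu\nu)-2J\,d\mu,\qquad -2\pi\,dq_2=I\mu\,d(\mu\nu)-2J\,d\nu.$$

We also have $2\partial_a\omega=bI-J$ and $2\partial_b\omega=aI-J$. So $F_0$ and $F_0'$ are combinations of $I,J$ with algebraic coefficients. Now $F_0=2K(1-\lambda)$ solves Legendre's equation, whose Galois group is $SL_2$. Hence $F_0,F_0'$, and therefore $I,J$, are linearly independent over the algebraic functions on our curve.

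Suppose $c_1q_1-c_2q_2$ is constant, with $(c_1,c_2)\ne0$. Then
$$c_1d\mu+c_2d\nu=0,\qquad (c_1\nu+c_2\mu)\,d(\mu\nu)=0.$$
The first equation says that $(\mu,\nu)$ moves along a line. The nonzero product $\mu\nu$ cannot be constant on a line, so this line is $c_1\nu+c_2\mu=0$. Thus $c_1=\pm c_2$ and $\mu^2=\nu^2$, a contradiction. ∎

## 4. The monodromy estimate

Let $E$ be the elliptic curve $W^2=\Delta(u)$. Let $\mathcal S$ be the smooth threefold over $\mathbb Q$ of tuples $(\lambda,P_1,P_2,Q)$, where $\lambda\ne0,1$, the points $P_1,P_2,Q\in E$ are not 2-torsion, and their abscissae $v_1,v_2,\tau$ are distinct with $v_1+v_2=1+\lambda$. Embed $\mathcal D$ in $\mathcal S$ by $P_j=(v_j,\sqrt{\Delta(v_j)})$ and $Q=(\tau,iw(\tau))$.

Let $V$ be the local system formed by the part of
$$H_1(E\setminus\{\pm P_1,\pm P_2\},\{\pm Q\};\mathbb Q)$$
that is odd under $[-1]$. It has a filtration $V'\subset V''\subset V$ with $V''/V'=H_1(E)$ and $V/V''=\mathbb Q$. The space $V'$ has a basis $c_1,c_2$, where $c_j$ is the difference of small loops about $P_j$ and $-P_j$. Monodromy is trivial on $V'$ and on $V/V''$.

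Near $\mathcal D$, let $\alpha\in V''$ be the cycle above $[\lambda,1]$, and $\beta\in V$ the path above $[\tau,1]$ from $-Q$ to $Q$. For $\xi_j=\frac{W(P_j)\,du}{(u-v_j)W}$ we have
$$\int_{c_l}\xi_j=4\pi i\delta_{jl},\qquad\int_\alpha\xi_j=\pm4\pi i\,q_j,\qquad\int_\beta\xi_j=\pm4\pi i\,x_j.\tag{3}$$
Let $Y$ be the $5\times5$ period matrix for a flat basis containing $c_1,c_2,\alpha,\beta$ and a de Rham basis over $\mathbb Q$ containing $\xi_1,\xi_2,du/W$.

Let $S\subset\mathcal S$ be a smooth irreducible locally closed subvariety through a point $s_0\in\mathcal D$. Let $G$ be the Zariski closure of the monodromy group of $V|_S$. If $\lambda$ is constant on $S$, then $G$ is unipotent. Otherwise it is an extension of $SL_2$ by a unipotent group. In both cases $G$ is connected and $G/[G,G]$ is unipotent.

The Gauss–Manin connection has regular singularities, so $G$ is its differential Galois group. The Zariski closure $\mathcal P\subset S\times GL_5$ of the graph of $Y$ near $s_0$ is therefore a principal $G$-bundle, with fibres $Y(s)G$. The matrix entries (3) extend $\Psi$ to a regular map $\tilde\Psi=(\tilde q,\tilde x):\mathcal P\to\mathbb C^4$.

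**Proposition 7.** *Let $d=\dim S\ge1$. Over a dense Zariski open subset of $S$, the restriction of $\tilde\Psi$ to each fibre of $\mathcal P$ has rank at least $d+1$ at every point. This open set is defined over $\overline{\mathbb Q}$ if $S$ is.*

*Proof.* Consider the algebraic subgroups
$$G_1=\{\gamma\in G:\gamma\alpha-\alpha\in V'_{\mathbb C}\},\qquad G_2=\{\gamma\in G:\gamma\alpha=\alpha,\ \gamma\beta-\beta\in V'_{\mathbb C}\}.$$
The maps $\gamma\mapsto\gamma\alpha-\alpha$ and $\gamma\mapsto\gamma\beta-\beta$ are homomorphisms of these groups onto linear subspaces $N_1,N_2$ of $V'_{\mathbb C}=\mathbb C^2$. On all of $\mathcal P$, up to the signs in (3), $G_1$ translates $\tilde q$ by $N_1$, while $G_2$ fixes $\tilde q$ and translates $\tilde x$ by $N_2$. So, at every point of every fibre,
$$\operatorname{rank}\tilde q\ge\dim N_1,\qquad \operatorname{rank}\tilde\Psi\ge\operatorname{rank}\tilde q+\dim N_2.\tag{4}$$

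Uniformize $E$ by $u=\wp+(1+\lambda)/3$, $W=\wp'/2$. Let $p_1,p_2,z$ be elliptic logarithms of $P_1,P_2,Q$, and let $\eta$ be the quasi-period map. Integrate the identity
$$\frac{\wp'(p)}{\wp(z)-\wp(p)}=\zeta(z-p)-\zeta(z+p)+2\zeta(p).$$
Up to additive constants and nonzero constant factors, this gives
$$q_j=\omega_\alpha\zeta(p_j)-\eta(\omega_\alpha)p_j,\qquad x_j=\log\frac{\sigma(z-p_j)}{\sigma(z+p_j)}+2(z-z_0)\zeta(p_j)+2\zeta(z_0)p_j.\tag{5}$$
Here $\omega_\alpha$ is the period of $\alpha$, and $z_0$ is a half-period above $u=1$.

A loop on which $\lambda$ is constant has monodromy in $G_1$. By (5), its monodromy lies in $G_2$ if, in addition, $p_1,p_2,z$ return to their initial values.

Let $d_0$ be the dimension of the image of $S$ in the $(\lambda,v)$-plane. All curves below are chosen through general points of $S$ near $s_0$.

**Step 1: if $d>d_0$, then $\dim N_2=2$.** Here $Q$ moves freely with $\lambda,P_1,P_2$ fixed. A small loop of $Q$ about $P_j$ changes $x_j$ by $\pm1$ and does not change the other three coordinates.

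**Step 2: if $S$ contains a curve $B$ on which $\lambda$ is constant and $v$ is not, then $\dim N_1=2$.** By (2), on $B$ we have
$$dq_j=\pm\frac{(v_j-\lambda)F_0-H_0}{4\pi\sqrt{\Delta(v_j)}}\,dv_j .$$
This is the pullback by $P_j$ of a non-exact differential of the second kind on $E$, since $du/W$ and $u\,du/W$ form a basis of $H^1(E,\mathbb C)$.

Both forms live on the compact curve with function field $\mathbb C(v,\sqrt{\Delta(v_1)},\sqrt{\Delta(v_2)})$. The ratio $\Delta(v_1)/\Delta(v_2)=(1+\lambda-v)/v$ is not a square in $\mathbb C(v)$. So this curve has an involution fixing $dq_1$ and negating $dq_2$. The two cohomology classes are therefore independent. They remain independent on the smooth compactification $\bar B$, because pullback by a non-constant map is injective on $H^1$. Hence the period vectors of $(dq_1,dq_2)$ along loops in $B$ span $\mathbb C^2$.

**Step 3: if $d=d_0=2$, then $N_2\neq0$.** Choose $B$ as in Step 2 with $\lambda$ transcendental, so that $E$ has no complex multiplication. Put $p=p_1$ and $\chi=\log(\sigma(z-p)/\sigma(z+p))$.

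A loop $\gamma$ in $B$ adds periods $z_\gamma,p_\gamma$ to $z,p$. By the transformation law of $\sigma$, it changes $\chi$ by
$$-2\eta(z_\gamma)p-2\eta(p_\gamma)z+\text{constant}.$$
Suppose $N_2=0$. Commutators of loops have monodromy in $G_2$, so they change neither $x_1$ nor $\chi$. By Legendre's relation, this says
$$\langle z_\gamma,p_{\gamma'}\rangle+\langle p_\gamma,z_{\gamma'}\rangle=0\quad\text{for all }\gamma,\gamma',\tag{6}$$
where $\langle\,,\rangle$ is the intersection form on the period lattice.

Since $P_1$ is non-constant, the $p_{\gamma'}$ span the lattice rationally. So (6) shows that $p_\gamma=0$ implies $z_\gamma=0$. Thus $z_\gamma=Tp_\gamma$ for a rational endomorphism $T$ of the lattice, and (6) becomes $\operatorname{tr}T=0$.

Extend $T$ real-linearly to $\mathbb C$. Then $z-Tp$ is a single-valued harmonic function on $\bar B$, hence constant. Therefore $T$ is complex linear. As $E$ has no complex multiplication, $T$ is a rational scalar, and so $T=0$. Thus $Q$ is constant on $B$.

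Now $P_1:\bar B\to E$ is surjective, and $Q\ne-Q$. A small loop around a point where $P_1=Q$ has monodromy in $G_2$ and changes $\chi$ by a nonzero multiple of $2\pi i$. This contradicts $N_2=0$.

**Step 4: if $d_0=1$ and $\lambda$ is non-constant, then $\operatorname{rank}\tilde q=2$ over a dense open set.** First, the sections $P_1,P_2$ are not both torsion. Otherwise, near $s_0$,
$$v_1=\mathrm{sn}^{-2}(r_1K(\lambda),\lambda),\qquad v_2=\lambda\,\mathrm{sn}^2(r_2K(\lambda),\lambda)$$
with constants $r_j\in(0,1)$. The identity $v_1+v_2=1+\lambda$ would continue to all $\lambda\in(0,1)$. Letting $\lambda\to0$ gives $\sin^2(\pi r_1/2)=1$, which is false.

We use the Manin–André theorem [A, Theorem 3]: on a non-isotrivial elliptic scheme, the logarithms of linearly independent sections, with the corresponding integrals of the second kind, are algebraically independent over the field of periods and quasi-periods. So $G$ contains elements that act trivially on $H_1(E)$ and add prescribed periods to such logarithms. By (5) and Legendre's relation, $\dim N_1$ is at least the rank of $\mathbb ZP_1+\mathbb ZP_2$. If this rank is 2, we are done.

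Otherwise $N_1\ne0$, and there is a nontrivial relation $n_1P_1+n_2P_2=0$. Then $n_1\xi_1+n_2\xi_2=d\log f+c\,du/W$, where $f$ is a rational function on $E$. The coefficient $c$ is a rational function on $S$, defined over $\overline{\mathbb Q}$ if $S$ is. Integration gives
$$\pm n_1q_1\pm n_2q_2=\text{constant}+\frac{c}{4\pi i}\int_\alpha\frac{du}W .$$
By Lemma 6, $c\not\equiv0$. The identity extends to $\mathcal P$. Its right side is $G_1$-invariant. Where $c\ne0,\infty$, it has nonzero differential along the fibres, because $G$ surjects onto $SL_2$. Together with $N_1\neq0$, this gives rank 2.

**Conclusion.** If $d_0=0$, then $d=1$, and Step 1 gives rank 2. If $d_0\ge1$, then $\operatorname{rank}\tilde q=2$ by Steps 2 and 4, which suffices for $d=1$. By (4), the rank is then 4 if $d>d_0$, and at least 3 if $d=d_0=2$. ∎

## 5. Proof of Theorem 1(b)

We use two external results.

**Ax–Schanuel theorem** [BCFN, Theorem A]. *With $S,G,\mathcal P$ as above, let $c$ be a non-constant holomorphic arc that is Zariski dense in $S$. Then the Zariski closure of $(c,Y\circ c)$ in $\mathcal P$ has dimension at least $\dim G+1$.*

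The cited theorem assumes that $G$ is *sparse*: no proper Lie subalgebra $\mathfrak h$ has algebraic hull $\mathfrak g$. This holds here. If the hull of $\mathfrak h$ is $\mathfrak g$, then $[\mathfrak g,\mathfrak g]=[\mathfrak h,\mathfrak h]\subset\mathfrak h$ by Chevalley's theorem. Since $G/[G,G]$ is a vector group, $\mathfrak h$ is then algebraic, so $\mathfrak h=\mathfrak g$.

**Counting theorem** [BNZ, Theorem 1]. *Let $X'$ be the image of a Pfaffian map restricted to a compact box inside its domain. Outside the connected positive-dimensional semialgebraic subsets of $X'$, there are at most $C(\log N)^\kappa$ rational points of height at most $N$. The constants depend only on the dimensions, the length of the chain and the degrees, and not on the box.*

**Proposition 8.** *$X$ contains no semialgebraic set of positive dimension.*

*Proof.* Otherwise $X$ contains a non-constant real-analytic arc lying on an algebraic curve $\mathcal C\subset\mathbb C^4$. Since $\Psi$ is an analytic embedding, this arc is $\Psi\circ c$ for an analytic arc $c$ in $\mathcal D$.

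Let $S$ be the smooth locus of the Zariski closure of $c$, and put $d=\dim S$. Shrink $S$ and the arc so that Proposition 7 holds over all of $S$. Let $Z\subset\mathcal P$ be the Zariski closure of $(c,Y\circ c)$.

The projection to $S$ and $\tilde\Psi$ together map $Z$ into $S\times\mathcal C$, which has dimension $d+1$. By Proposition 7, every fibre of this map has dimension at most $\dim G-d-1$. So $\dim Z\le\dim G$. This contradicts the Ax–Schanuel theorem for the complexification of $c$. ∎

Fix $N$. The finitely many rational points of $X$ of height at most $N$ lie in the image of one compact box in $(0,1)^3$. By Lemma 5, Proposition 8 and the counting theorem, there are at most $C(\log N)^\kappa$ of them, with $C,\kappa$ independent of $N$. (This exhaustion argument is from [BNZ, Corollary 1].) Distinct non-simple strings of order at most $N$ give distinct such points. ∎

## 6. Proof of Theorem 1(c)

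André's conjecture, as stated in [Be], asserts that a 1-motive $M$ over a subfield $\Bbbk\subset\mathbb C$ satisfies
$$\operatorname{trdeg}_{\mathbb Q}\Bbbk(\text{periods of }M)\ge\dim \mathrm{MT}(M),$$
where $\mathrm{MT}$ is the Mumford–Tate group. We show that it implies $X\cap\mathbb Q^4=\emptyset$.

Suppose $\Psi(s)\in\mathbb Q^4$ with $s\in\mathcal D$. Put $\Bbbk=\overline{\mathbb Q(s)}$ and $d=\operatorname{trdeg}_{\mathbb Q}\Bbbk$. The fibre $V_s$ is the rational realization of a 1-motive $[\mathbb Z\to\mathcal G]$ over $\Bbbk$, where $\mathcal G$ is an extension of $E$ by $\mathbb G_m^2$.

Hodge tensors on 1-motives are absolute Hodge [Br]. Hence $\mathcal T=Y(s)\,\mathrm{MT}$ is a smooth irreducible variety defined over $\Bbbk$, and $\dim\mathrm{MT}$ is invariant under automorphisms of $\mathbb C$. By (3), rationality of $\Psi(s)$ gives four $\mathbb Q$-linear equations satisfied by the entries of $Y(s)$.

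Suppose $d\ge1$. Let $S$ be the smooth locus of the $\overline{\mathbb Q}$-Zariski closure of $s$. The conjugates of $s$ include very general points of $S$, so $s$ is Hodge generic. Therefore $G\subset\mathrm{MT}$ by [A]. The point $s$ lies in the open set of Proposition 7, so the four equations have rank at least $d+1$ on $\mathcal T$ at $Y(s)$. Thus
$$\operatorname{trdeg}_{\mathbb Q}\Bbbk(Y(s))\le d+\dim\mathrm{MT}-(d+1),$$
contrary to the conjecture.

Suppose $d=0$. The conjecture makes $Y(s)$ a generic point of $\mathcal T$, so the four equations hold on all of $\mathcal T$. Then $\xi_1$ vanishes on the Hodge substructure generated by the rational class $\alpha\mp q_1c_1$. This substructure surjects onto the simple Hodge structure $H_1(E)$. So every period of $\xi_1$ along a closed cycle lies in $\pi i\mathbb Q$. But the period
$$2\int_0^\lambda\frac{\sqrt{\Delta(v_1)}\,du}{(u-v_1)\sqrt{\Delta(u)}}$$
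is real and nonzero. ∎

## 7. Proof of Theorem 2

For an integer $M\ge1$, put $h(j)=\sqrt{M^2/2-j^2}$ and $\psi(x)=x-\lfloor x\rfloor-\frac12$. For $0<j<M/2$, the number of integer points of $M\Omega$ at height $j$ is
$$\lceil h(j)\rceil-1-\lfloor M/2\rfloor=\big(h(j)-M/2\big)+\psi(-h(j))+\psi(M/2).$$
Sum over $j$. The area of $\Omega$ is $\pi/16-1/8$, and the trapezoidal rule evaluates the first sum with error $O(1)$. Since $|h''|\asymp1/M$, van der Corput's estimate [K, Chapter 2] gives $\sum_j\psi(-h(j))=O(M^{2/3})$. Hence
$$\sum_{n\mid M}\varrho(n)=\#(\mathbb Z^2\cap M\Omega)=\frac{\pi-2}{16}M^2-\frac{\sqrt2-1}4M-\frac M4\mathbf 1_{2\mid M}+O(M^{2/3}).$$
Möbius inversion gives the formula for $\varrho$.

The product $\prod_{p\mid n}(1-p^{-2})$ has lower limit $6/\pi^2$ and upper limit $1$. Also $\sum_{n\le N}n^2\prod_{p\mid n}(1-p^{-2})=N^3/(3\zeta(3))+O(N^2)$. The remaining assertions follow. ∎

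## 8. Proof of Theorem 3

Put $e=\gcd(n,\ell_2)$. Modulo $\mathbb Z^2$, the lattice $\Lambda_q$ has $e$ points at each height in $(e/n)\mathbb Z$, and no others. Thus
$$\#\big(\Lambda_q\cap([0,1)\times(0,q_2))\big)=\ell_2-e.\tag{7}$$
In particular $m\le\ell_2-1$.

### The exponent sum

The braid has strands $z(y+j)$, for $0\le y\le1$ and $0\le j<\ell_2$. Its exponent sum is the winding number of the discriminant $\prod_{j\ne j'}(z(y+j)-z(y+j'))$.

The function $z$ winds $\ell_1$ times on $[0,\ell_2]$, and $Z_j(y)=z(y+j)/z(y)$ has period $q_2=\ell_2/n$. So the exponent sum equals
$$\ell_1(\ell_2-1)+n\sum_{j=1}^{\ell_2-1}\operatorname{wind}_{[0,q_2]}(Z_j-1).$$

Write $j=Jq_2+\theta$ with $J\in\mathbb Z$ and $0\le\theta<q_2$. If $\theta=0$, then $Z_j$ is constant and contributes nothing. Otherwise, by (1), the closed loop $\log Z_j$ meets the imaginary axis exactly twice:

- at $y=-\theta/2$ it enters the right half-plane, at height $2\pi(Jq_1+g(\theta))$;
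- at $y=(q_2-\theta)/2$ it leaves that half-plane, at the smaller height $2\pi(Jq_1+q_1-g(q_2-\theta))$.

So it winds once clockwise around exactly those points $2\pi il$, $l\in\mathbb Z$, for which $(l,j)-Jq\in L_q$. By the argument principle, $\operatorname{wind}(Z_j-1)$ is minus their number. Every point of $\Lambda_q\cap L_q$ has a unique such expression with $0<j<\ell_2$. The winding numbers therefore sum to $-m$, as claimed.

### The two torus cases

Suppose $m=0$. Deform $f=g$ linearly to $f(y)=q_1y/q_2$. The graphs stay in $\mathcal A_q\cup L_q$, so by Lemma 4 this is an isotopy of closed braids.

The integers $\ell_1,\ell_2$ are coprime. Indeed, a common divisor $l>1$ would be prime to $n$, so $q/l$ would be a lattice point of $L_q$. The two angular coordinates of the final curve therefore already separate its points. Deforming $\rho$ to a constant gives $T(\ell_2,\ell_1)$.

Suppose $m=\ell_2-1$. By (7), $e=1$, and all lattice points of $[0,1)\times(0,q_2)$ lie in $L_q$. Make three deformations:

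1. Lower $\rho$ by a constant until $\rho(0)=0$.
2. Deform $g$ linearly to $f(y)=1+(q_1-1)y/q_2$.
3. Raise $\rho$ again.

The graphs in the second step stay in $[0,1)\times(0,q_2)$ and outside $L_q$. By Lemma 4, all three steps are isotopies. The argument of the first case, with $q-(1,0)$ in place of $q$, identifies the result with $T(\ell_2,\ell_1-n)$.

### There are no other torus knots

Since $q_1>\frac12$ and $q_1+q_2<1$ on $\Omega$,
$$0<\ell_2<n-\ell_1<\ell_1<n-\ell_2.\tag{8}$$
The rotation $R$ preserves $\Gamma_q$ and turns it through $1/n$ of a revolution.

Suppose $\Gamma_q$ is unknotted. By Freedman–Luo [FL], an unknot invariant under a group of Möbius transformations is equivariantly isotopic to a round circle. So $R$ turns a round circle through $2\pi/n$, and has $e^{2\pi i/n}$ as an eigenvalue. By (8), $\ell_2=1$. Conversely, $\ell_2=1$ gives $m=0$ and the unknot. This proves (a).

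Suppose $\Gamma_q$ is $T(p,r)$ with $2\le p<|r|$. A finite group acting smoothly on a nontrivial torus knot exterior preserves a Seifert fibration [MS, Theorem 2.2]. This fibration extends $R$-invariantly to $S^3$, with $\Gamma_q$ as a regular fibre.

The induced map of the base sphere has finite order and preserves orientation. It fixes three points, namely the knot and the two exceptional fibres, whose multiplicities differ. So it is the identity, and $R$ belongs to a circle action along the fibres. Smooth circle actions on $S^3$ are linear. Hence an orientation-preserving diffeomorphism conjugates $R$ to $\mathrm{diag}(e^{2\pi ir/n},e^{2\pi ip/n})$.

Finite-order rotations of $S^3$ that are conjugate by such a diffeomorphism are conjugate in $SO(4)$. This is the oriented form of de Rham's theorem, proved in [BRW]. Therefore $(r,p)\equiv\pm(\ell_1,\ell_2)$ or $\pm(\ell_2,\ell_1)$ modulo $n$.

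The Morton–Franks–Williams inequalities are sharp for torus knots [FW]. So $T(p,r)$ has braid index $p$, and every $p$-braid representing it has exponent sum $r(p-1)$. In particular $p\le\ell_2$, and (8) forces $p=\ell_2$ and $r\equiv\ell_1\pmod n$. Comparing exponent sums gives
$$m=(\ell_2-1)\,\frac{\ell_1-r}{n}.$$
Since $0\le m\le\ell_2-1$, we get $m\in\{0,\ell_2-1\}$. This proves (b).

### Torus knots are rare

Fix a compact set $\Omega'\subset\Omega$. There is $\delta>0$ such that, for all $q\in\Omega'$, both $L_q$ and $(q_1,1)\times(0,q_2)$ contain discs of radius $\delta$. If $\Gamma_q$ is a torus knot, then (b) and (7) show that one of these discs misses $\Lambda_q$.

Let $\mathbf e$ be a shortest nonzero vector of $\Lambda_q$, and let $D$ be the spacing of the lattice lines parallel to it. Then $|\mathbf e|\le2D/\sqrt3$, so every point of the plane is at distance less than $D$ from $\Lambda_q$. Hence $D>\delta$. The dual lattice therefore contains a vector $\mathbf h$ with $0<|\mathbf h|<1/\delta$. This means $\mathbf h\in\mathbb Z^2$ and $\mathbf h\cdot q\in\mathbb Z$.

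So the moduli of torus knots in $\Omega'$ lie on finitely many lines, and only $O(n)$ of them have order $n$. Exhausting $\Omega$ by compact polygons proves (c). ∎

**Examples.** If $\ell_2\mid n$, then (7) shows that $\Gamma_q$ is simple, of type $T(\ell_2,\ell_1)$. If $\ell_2=2$ and $n$ is odd, the single point counted in (7) is $q/2$ for even $\ell_1$, and $q/2+(\frac12,0)$ for odd $\ell_1$. Neither lies on $\mathcal A_q$, so these strings are simple too.

In particular, the five strings of order 9 drawn in [MN] are simple. For $(\ell_1,\ell_2)=(5,1)$ and $(6,1)$ they are unknots. For $(5,2)$, $(5,3)$ and $(6,2)$ they are $T(2,5)$, $T(3,5)$ and $T(2,-3)$.
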